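\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cE}{{\cal E}}
\newcommand{\bE}{\bar{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\jb}{\bar\jmath}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the energy cost of definite flavor for massive and mixed neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the distribution of the flavor charge on arbitrary states of $N$ mixed Dirac neutrino fields. We determine the least energy at which this charge takes its nominal value with probability $P$, up to an error which does not grow with the volume, and we construct states which attain it. This energy grows as $P^2$, times the volume, times the square of the momentum cutoff. The flavor violation known for Pontecorvo states is therefore shared by all states of finite energy.
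\end{abstract}

In this note we ask how sharp the flavor charge of mixed neutrinos can be at a given energy. We allow any number of generations and any state, in the mass representation, in the flavor representation \cite{BV95} or in any other. We show that making the charge correct with probability $P$ costs as much as preparing the vacuum of a theory whose flavor-changing mass is reduced by the factor $\sqrt{1-P^2}$. The precise statements are Eqs.~(\ref{main}) and (\ref{optimal}).

Charged-current vertices conserve the family lepton numbers at tree level, which suggests describing a newly produced neutrino by an eigenstate of the flavor charges. Blasone, Capolupo, Ji and Vitiello \cite{BCJV} showed, for two generations, that Pontecorvo states are not such eigenstates: their mean electron charge falls short of one by $\frac12\sin^22\theta\,(1-|U_\bk|)$, where $|U_\bk|$ is the overlap of the spinors of the two masses (see also \cite{BCTV,BCJV2,Nishi}). Exact eigenstates are built on a flavor vacuum \cite{BV95,FHY,BDV}, whose energy diverges with the cutoff \cite{BCCCV,B11}. These results, reviewed in \cite{SV}, concern particular families of states. They leave open whether some other state has nearly definite flavor at moderate energy.

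We start from the Lagrangian
\begin{equation}
{\cal L}_0=\bar\nu\,(i\gamma^\mu\partial_\mu-M)\,\nu ,\qquad \nu=(\nu_e,\nu_\mu,\dots)^T ,
\end{equation}
and return to the interaction at the end. The matrix $M$ is Hermitian, possibly complex, with eigenvalues $0\le m_1\le\dots\le m_N$ and eigenvectors $|i\rangle$. We single out the flavor $|e\rangle=\sum_ia_i|i\rangle$ and define $m\ge0$ and a unit vector $|x\rangle\perp|e\rangle$ by
\begin{equation}
M|e\rangle=M_{ee}|e\rangle+m|x\rangle,\qquad
m^2=\sum_i|a_i|^2m_i^2-\Big(\sum_i|a_i|^2m_i\Big)^2 .
\end{equation}
We assume $m>0$. For two generations, $m=\frac12(m_2-m_1)|\sin2\theta|$. Let $\tau_a$ be the Pauli matrices on the doublet $(e,x)$, extended by zero, and put
\begin{equation}
M(z)=M-(m-z)\,\tau_1 ,\qquad |z|\le m .
\end{equation}
Then $M(0)$ conserves electron flavor. Reversing the sign of $|e\rangle$ maps $M(z)$ to $M(-z)$. Since $M(z)$ is a convex combination of $M(m)$ and $M(-m)$, its spectrum lies in $[m_1,m_N]$.

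We work at a fixed time in an antiperiodic box of side $L$. All sums over $\bk$ run over the $n_\Lambda\geq1$ momenta with $k=|\bk|\le\Lambda$. The operators below involve these modes only. A state of the full theory, in whatever representation, restricts on them to a density matrix on a finite-dimensional Fock space. The symbol $\simeq$ means that the ratio of the two sides tends to one as $\Lambda L\to\infty$ and $\Lambda/m_N\to\infty$.

The flavor charge is
\begin{equation}
Q=\sum_\bk\big(\nu_{e,\bk}^\dagger\nu_{e,\bk}-2\big).
\end{equation}
It has integer spectrum, and it annihilates the flavor vacuum. We also need
\begin{equation}
J_{1,2}=\frac12\sum_\bk\nu_\bk^\dagger\gamma^0\tau_{1,2}\,\nu_\bk ,\qquad
J_3=\frac12\sum_\bk\nu_\bk^\dagger\tau_3\,\nu_\bk .
\end{equation}
These close the $su(2)$ algebra and commute with $Q-J_3$. The spins that occur satisfy $j+1\le\jb\equiv2n_\Lambda+1$. With $h_\bk=\gamma^0\vec\gamma\cdot\bk$, the Hamiltonian for the mass matrix $M(z)$ and its ground state energy are
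\begin{align}
H(z)&=\sum_\bk\nu_\bk^\dagger\big(h_\bk+\gamma^0M(z)\big)\nu_\bk=H(0)+2zJ_1 ,\qquad [H(0),Q]=0,\\
E_0(z)&=-2\sum_\bk\tr\sqrt{k^2+M(z)^2} .
\end{align}
We call the ground state $|0_z\rangle$, so that $|0_m\rangle$ is the mass vacuum. For a given state, $E=\av{H(m)}-E_0(m)$ is its energy and $p_q$ is the probability of $Q=q$.

The function which will measure the cost of flavor is
\begin{equation}\label{cost}
\cE(s)=E_0\big(m\sqrt{1-s^2}\,\big)-E_0(m),\qquad |s|\le1 .
\end{equation}
We denote its convex envelope by $\bE$. To estimate both, set $\omega_{k,i}=\sqrt{k^2+m_i^2}$, $S_i=\sum_\bk k^2/\omega_{k,i}^3$ and $S=S_N$. On $[m_1,m_N]$ the second derivative of $\mu\mapsto\sqrt{k^2+\mu^2}$ lies between $k^2/\omega_{k,N}^3$ and $k^2/\omega_{k,1}^3$. The trace of a convex function of $M(z)$ is convex in $z$, and $\partial_z^2\tr M(z)^2=4$. Hence the odd function $g=-E_0'$ obeys
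\begin{equation}\label{curv}
4S\le g'(z)\le4S_1 .
\end{equation}
Integrating twice, and using $S\simeq S_1\simeq L^3\Lambda^2/4\pi^2$, we get
\begin{equation}\label{parab}
E_*s^2\le\bE(s)\le\cE(s)\le\frac{S_1}{S}\,E_*s^2,\qquad
E_*\equiv2Sm^2\simeq\frac{m^2L^3\Lambda^2}{2\pi^2}.
\end{equation}

In practice the envelope is not needed, because
\begin{equation}\label{convex}
\bE=\cE\qquad\text{whenever}\qquad m^2\sum_\bk\omega_{k,1}^{-3}\le S .
\end{equation}
This condition only asks $\Lambda^2$ to exceed $m^2$ by a logarithmic factor. To prove (\ref{convex}), put $u^2=k^2+y^2$ and write
\[
\tr\sqrt{k^2+M(z)^2}-\tr\sqrt{k^2+M(0)^2}=\frac1\pi\int_{-\infty}^{\infty}dy\,
\ln\left|\frac{\det(M(z)+iu)}{\det(M(0)+iu)}\right| .
\]
The fourth $z$-derivative of the integrand is $-6\,{\rm Re}\tr[(M(z)+iu)^{-1}\tau_1]^4$, of modulus at most $12/(y^2+\omega_{k,1}^2)^2$. Thus $|g'''|\le12\sum_\bk\omega_{k,1}^{-3}\le12S/m^2$. Since $g''(0)=0$, for $z>0$ we have
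\[
zg'-g=\int_0^z\zeta\,g''(\zeta)\,d\zeta\le\frac{4Sz^3}{m^2}\le\frac{g'z^3}{m^2}.
\]
At $z=m\sqrt{1-s^2}$ this says that $\cE''(s)=m^4z^{-2}(g/z-s^2g')\ge0$.

We now construct states of energy $\cE(P)$. We first need the distribution of $Q$ on $|0_z\rangle$, which is a product of Slater determinants labelled by momentum and helicity. In each factor $h_\bk/k$ and $\gamma^0$ act as the Pauli matrices $\sigma_1$ and $\sigma_3$. The one-body density matrix of the two electron modes is
\[
\frac12\sum_i|a_i|^2\,(1-\sigma_1\cos\vartheta_i-\sigma_3\sin\vartheta_i),\qquad \tan\vartheta_i=m_i/k ,
\]
where $a_i$ and $m_i$ refer for the moment to $M(z)$. It has trace one and determinant $\epsilon_k/4$, with
\begin{equation}\label{eps}
\epsilon_k=1-\Big|\sum_i|a_i|^2e^{i\vartheta_i}\Big|^2\in[0,1].
\end{equation}
By Wick's theorem, each factor carries charge $+1$ or $-1$ with probability $\epsilon_k/4$ each, and is neutral otherwise. Therefore
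\begin{equation}\label{char}
\langle0_z|e^{i\phi Q}|0_z\rangle=\prod_\bk\Big(1-\epsilon_k\sin^2\frac\phi2\Big)^2\ge0 .
\end{equation}
A nonnegative function has its largest Fourier coefficient at the origin, so $q=0$ is the most probable value on $|0_z\rangle$.

For $0\le P<1$ we define
\begin{equation}\label{trial}
|\Psi_P\rangle\propto f\,|0_z\rangle,\qquad f=e^{-\kappa|Q|},\qquad P=\tanh\kappa,\qquad z=\frac{m}{\cosh\kappa}=m\sqrt{1-P^2},
\end{equation}
and we set $|\Psi_1\rangle=|0_0\rangle$. The operator $J_1$ changes $Q$ by one unit, and neighboring eigenvalues of $f$ satisfy $f_q^2+f_{q+1}^2=2\cosh\kappa\,f_qf_{q+1}$. It follows that
\begin{equation}
fH(m)f=\tfrac12\{f^2,H(z)\}.
\end{equation}
Taking the expectation value on $|0_z\rangle$, and using the fact that $q=0$ is most probable there, we find on $|\Psi_P\rangle$
\begin{equation}\label{upper}
E=\cE(P),\qquad p_0\ge\Big(\sum_qe^{-2\kappa|q|}\Big)^{-1}=P .
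\end{equation}
If $\bE(P)<\cE(P)$, a mixture of two such states has $E=\bE(P)$ and $p_0\ge P$.

To describe one electron neutrino of momentum $\bp$, we apply (\ref{trial}) to all the other momenta. At $\bp$ we take the ground state of $H(0)$ with one $\nu_e$ added. The $z$-derivative of the contribution of $\bp$ to $E_0(z)$ is at most $4$ in modulus. This state, of total lepton number one, thus has
\begin{equation}\label{upper1}
E\le\cE(P)+\omega_{p,N}+4m,\qquad p_1\ge P ,
\end{equation}
and mixing again replaces $\cE$ by $\bE$.

We next prove, in three steps, that no state does appreciably better. For $r\ge0$ let
\begin{equation}\label{Phi}
\Phi(r)=\max_{0\le z\le m}\,[E_0(z)+2zr],\qquad\Theta(r)=\frac{r^2}{2S}-\Phi(r).
\end{equation}
By (\ref{curv}) the maximizer $z(r)$ is unique, vanishes at $r=0$, is nondecreasing, and has Lipschitz constant $1/2S$. Since $\Phi'=2z(r)$, both $\Phi$ and $\Theta$ are convex and nondecreasing, and $\Phi'(r)\le r/S$. We put
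\[
R=\sqrt{J_1^2+J_2^2},\qquad A=H(0)-\Phi(R).
\]
On a multiplet $|j,n\rangle$, with $J_3=n$, the operator $R$ is diagonal. Its eigenvalues $R_n$ and the matrix elements $t_n=\langle j,n+1|J_1+iJ_2|j,n\rangle$ satisfy
\begin{equation}\label{tn}
R_n^2=j(j+1)-n^2,\qquad t_n^2=R_n^2-n,\qquad t_{n-1}^2=R_n^2+n .
\end{equation}

The first step bounds $A$ in terms of fluctuations. For any state, let $r^2=\av{J_1}^2+\av{J_2}^2$, and let $v=\av{R^2}-r^2$ be the sum of the variances of $J_1$ and $J_2$. Conjugation by $e^{i\phi Q}$ shows that $H(0)-2zJ_\phi\ge E_0(z)$ for every $J_\phi=J_1\cos\phi+J_2\sin\phi$. Hence $\av{H(0)}\ge\Phi(r)$. The square root is operator monotone, so $R\ge|J_\phi|$ and $\av R\ge r$. Jensen's inequality then gives $\av{\Theta(R)}\ge\Theta(r)$, that is, $\av{\Phi(R)}\le\Phi(r)+v/2S$. Therefore
\begin{equation}\label{step1}
\av A+\frac{v}{2S}\ge0 .
\end{equation}

The second step removes $v$ from (\ref{step1}). The idea is that weak measurements of $J_1$ and $J_2$ reduce $v$ at little cost in $A$. The cost is governed by
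\[
\cD B=-\frac12\sum_{a=1,2}[J_a,[J_a,B]] .
\]
On one-body operators $\cD$ acts through the corresponding matrices. It sends $h_\bk$, which anticommutes with $\gamma^0$, to $-h_\bk\tau_1^2$, of trace norm $8k$. It sends $\gamma^0M(0)$ to $-\gamma^0[\frac12(M_{ee}-M_{xx})\tau_3+\frac14C]$, where $C$ is the part of $M$ connecting $|x\rangle$ with the complement of the doublet. As $C$ has rank at most two and norm at most $m_N$, this matrix has trace norm at most $6m_N$. A traceless Hermitian one-body matrix gives a Fock space operator bounded by half its trace norm, so
\begin{equation}\label{W}
\cD H(0)\le W\equiv\sum_\bk(4k+3m_N).
\end{equation}
The operator $\cD\Phi(R)$ is diagonal on $|j,n\rangle$. It vanishes for $j=0$, and otherwise its eigenvalue is
\[
\frac12\sum_\pm(R_n^2\mp n)\,[\Phi(R_{n\pm1})-\Phi(R_n)] ,
\]
where a term leaving the multiplet has zero coefficient. Put $d_\pm=R_{n\pm1}^2-R_n^2=\mp2n-1$. Convexity and the identity $2R_n(R_{n\pm1}-R_n)=d_\pm-(R_{n\pm1}-R_n)^2$ give
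\[
\Phi(R_{n\pm1})-\Phi(R_n)\ge\frac{\Phi'(R_n)}{2R_n}\Big(d_\pm-\frac{d_\pm^2}{R_n^2}\Big).
\]
We also have
\[
\sum_\pm(R_n^2\mp n)\,d_\pm=4n^2-2R_n^2,\qquad
\sum_\pm(R_n^2\mp n)\,d_\pm^2\le(8n^2+2)R_n^2 .
\]
The eigenvalue is thus at least $-(R_n^2+2n^2+1)/2S\ge-\jb^{\,2}/S$. Together with (\ref{W}), this yields
\begin{equation}\label{DA}
\cD A\le D\equiv W+\jb^{\,2}/S .
\end{equation}

For $\eta\geq0$, let $F(\eta)$ be the minimum of $\av A+\eta v$ over unit vectors, and let $\psi$ be a minimizer. For $a=1,2$ define $K_\pm=(\cos\varepsilon J_a\pm\sin\varepsilon J_a)/\sqrt2$, so that $K_+^2+K_-^2=1$. We compare $\psi$ with the normalized vectors $K_\pm\psi$, taken with weights $\|K_\pm\psi\|^2=\frac12+O(\varepsilon)$. On average, the expectation value of any $B$ changes by $-\frac12\varepsilon^2\av{[J_a,[J_a,B]]}+O(\varepsilon^4)$. In the two separate outcomes, $\av{J_b}$ changes by $\pm2\varepsilon G_{ab}+O(\varepsilon^2)$, where
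\[
G_{ab}=\tfrac12\av{\{J_a,J_b\}}-\av{J_a}\av{J_b},\qquad a,b=1,2 .
\]
Now $\cD J_b=-J_b/2$ and $\cD R^2=2J_3^2-R^2$. Summed over $a$, the average change of $v$ is therefore $\varepsilon^2(2\av{J_3^2}-v-4\tr G^2)+O(\varepsilon^3)$, and $\tr G^2\ge v^2/2$. Since $\psi$ is a minimizer, the average change of $\av A+\eta v$ cannot be negative:
\begin{equation}
0\le D+2\eta\,(\jb^{\,2}-v^2),\qquad\text{whence}\qquad v\le\jb+\sqrt{D/2\eta}\quad(\eta>0).
\end{equation}
The function $F$ is concave and Lipschitz, and $F'(\eta)=v$ wherever it is differentiable. Moreover $F(0)$ is the lowest eigenvalue of $A$, and $F(1/2S)\ge0$ by (\ref{step1}). Integrating $F'$ from $0$ to $1/2S$, we obtain the operator inequality
\begin{equation}\label{step2}
H(0)\ge\Phi(R)-\frac{\jb}{2S}-\sqrt{\frac DS}\, .
\end{equation}

The third step bounds $\Phi(R)+2mJ_1$. We split the Fock space into multiplets on which $Q-J_3$ is constant. The operators $R$, $J_1$ and $Q$ preserve each of them. For these observables, any state is thus equivalent to a mixture of unit vectors $\sum_nc_n|j,n\rangle$, each lying in one multiplet. Let $\bar t=(t_n+t_{n-1})/2$. By (\ref{tn}),
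\[
0\le R_n^2-\bar t^{\,2}=\tfrac14(t_n-t_{n-1})^2\le\tfrac14|t_n^2-t_{n-1}^2|=\tfrac12|n| .
\]
The convexity of $\Theta$ then gives
\begin{equation}\label{bond}
\frac{\Phi(t_n)+\Phi(t_{n-1})}2\le\frac{R_n^2}{2S}-\Theta(\bar t\,)
=\Phi(\bar t\,)+\frac{R_n^2-\bar t^{\,2}}{2S}\le\Phi(R_n)+\frac{\jb}{4S}.
\end{equation}
For $-j-1\le n\le j$, with $c_{\pm(j+1)}=0$, define
\[
w_n=\tfrac12(|c_n|^2+|c_{n+1}|^2),\qquad w_ns_n=\tfrac12(|c_n|^2-|c_{n+1}|^2).
\]
Then $\sum_nw_n=1$ and $|c_nc_{n+1}|=w_n\sqrt{1-s_n^2}$. From (\ref{bond}) and the definition of $\Phi$,
\begin{align}
\av{\Phi(R)+2mJ_1}+\frac{\jb}{4S}&\ge\sum_nw_n\Big[\Phi(t_n)-2mt_n\sqrt{1-s_n^2}\,\Big]\nonumber\\
&\ge E_0(m)+\sum_nw_n\,\bE(s_n).\label{step3}
\end{align}
We average over the mixture and collect the terms which link the charges $q$ and $q+1$. Their weights $w_n$ add up to $(p_q+p_{q+1})/2$, and the products $w_ns_n$ add up to $(p_q-p_{q+1})/2$.

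Applying Jensen's inequality to each such group and adding (\ref{step2}), we obtain our main inequality. \emph{Every state satisfies}
\begin{equation}\label{main}
E+\delta\ \ge\ \sum_q\frac{p_q+p_{q+1}}2\;\bE\Big(\frac{p_q-p_{q+1}}{p_q+p_{q+1}}\Big)\ \ge\ \bE\big(\max_qp_q\big),
\end{equation}
\emph{where terms of zero weight are omitted and}
\begin{equation}\label{delta}
\delta=\sqrt{\frac WS+\frac{\jb^{\,2}}{S^2}}+\frac{3\jb}{4S}\simeq\Big(1+\frac{\sqrt{34}}3\Big)\Lambda<3\Lambda .
\end{equation}
The second inequality in (\ref{main}) holds because $\bE$ is even, convex and nondecreasing on $[0,1]$, while $\frac12\sum_q|p_q-p_{q+1}|\ge\max_qp_q$. In (\ref{delta}) we used $W\simeq2\Lambda^2S$ and $\jb\simeq\frac43\Lambda S$.

Let $E^{(q)}_{\min}(P)$ be the least energy among all states with $p_q\ge P$. Eqs.~(\ref{upper}), (\ref{upper1}) and (\ref{main}) show that, \emph{for all $0\le P\le1$ and any retained momentum $\bp$,}
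\begin{equation}\label{optimal}
\begin{aligned}
\bE(P)-\delta&\le E^{(0)}_{\min}(P)\le\bE(P),\\
\bE(P)-\delta&\le E^{(1)}_{\min}(P)\le\bE(P)+\omega_{p,N}+4m .
\end{aligned}
\end{equation}
Since $\delta$ stays bounded as $L\to\infty$, this fixes the optimal energy density exactly, for all masses and cutoffs. At fixed $L$ and large $\Lambda$ it gives $E^{(0,1)}_{\min}(P)/E_*\to P^2$.

Eqs.~(\ref{parab}) and (\ref{main}) also imply the two simple bounds
\begin{equation}\label{simple}
\max_qp_q\le\sqrt{\frac{E+\delta}{E_*}}\,,\qquad\qquad(E+\delta)\,(1+4\,\Delta Q^2)\ge E_* ,
\end{equation}
where $\Delta Q^2$ is the variance of $Q$. For the second one, put $y_q=q+\frac12-\av Q$ and apply the Cauchy--Schwarz inequality to
\[
\sum_q\frac{p_q-p_{q+1}}2\,y_q=\frac12,\qquad\sum_q\frac{p_q+p_{q+1}}2\,y_q^2=\Delta Q^2+\frac14 .
\]
As the cutoff is removed in a fixed box, a state of finite energy therefore has $\max_qp_q=O(\Lambda^{-1/2})$, and its $\Delta Q^2$ grows at least linearly in $\Lambda$.

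It remains to compare the known states with this optimum. On the mass vacuum, Eq.~(\ref{eps}) gives $\epsilon_k\le m^2/k^2$ and $\epsilon_k=(m^2/k^2)[1+O(m_N^2/k^2)]$. The variance of $Q$ is then
\begin{equation}
\sigma^2=\sum_\bk\epsilon_k\simeq\frac{m^2L^3\Lambda}{2\pi^2}\simeq\frac{E_*}\Lambda .
\end{equation}
At $\phi=\xi/\sigma$, $|\phi|\le\pi$, the function (\ref{char}) is bounded by $e^{-2\xi^2/\pi^2}$, and it tends to $e^{-\xi^2/2}$ as $\sigma\to\infty$. A Pontecorvo state differs from the vacuum in a single factor, whose charge is $0$ or $\pm1$. By dominated convergence, on both states
\begin{equation}\label{pont}
\sqrt{2\pi}\,\sigma\,p_q\to1\qquad(\sigma\to\infty,\ q\ \text{fixed}).
\end{equation}
Thus the probability of the correct charge on a Pontecorvo state tends to zero, even when the deficit of the mean found in \cite{BCJV} is negligible. The mean alone is not a sufficient test: the one-neutrino state of Eq.~(\ref{upper1}) with $P=0$ has $\av Q=1$ exactly, and yet it obeys (\ref{pont}).

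Comparing (\ref{pont}) with (\ref{simple}), we see that no state with $E\ll\Lambda$ improves on the Pontecorvo value of $p_1$ by more than a factor $\sqrt{6\pi}$, asymptotically. Applied to the vacuum, the same comparison shows that $\delta$ cannot be taken asymptotically below $\Lambda/2\pi$, so the error in (\ref{main}) has the right order. As an illustration, $m=8$~meV, $\Lambda=80$~GeV and $L=1\,\mu$m give $\sigma^2\approx3\times10^7$. Every state with $E\le\Lambda$ then has $p_1<4\times10^{-4}$.

At the opposite end, an eigenstate of $Q$ has $\av{J_1}=0$, hence $E\ge\cE(1)$ with no error term. The minimum is reached on $|0_0\rangle$, which for two generations is the flavor vacuum of Refs.~\cite{BDV,B11}. The vacuum of Ref.~\cite{BV95}, used in \cite{BCJV}, has condensation density $\sin^2\theta\,(1-|U_\bk|^2)$ in each mode \cite{SV}. Its energy is
\[
4\sin^2\theta\sum_\bk(1-|U_\bk|^2)(\omega_{k,1}+\omega_{k,2})\simeq\frac{E_*}{\cos^2\theta},
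\]
which exceeds the minimum by the factor $1/\cos^2\theta$.

Interactions can be included at the price of a larger error. Let us add finitely many modes of other particles, with integer electron number $Q'$. We add to $H(0)$ any Hermitian term commuting with $Q+Q'$, such as a regularized Fermi coupling. We replace $Q$ by $Q+Q'$ and take for $W$ any upper bound on $\cD H(0)$. The new $E_0(z)$ is no longer explicit, but it is still even and concave. For arbitrary $S>0$ we may therefore use $E_0(z)-2Sz^2$ in place of $E_0(z)$ in (\ref{Phi}). The three steps then give (\ref{main}) with $\delta+2Sm^2$ in place of $\delta$. If $W=O(L^3)$ at fixed cutoff, the choice $S\propto L^{3/2}$ makes this error $O(L^{3/2})$, so that it vanishes per unit volume. Conversely, centering $f$ in (\ref{trial}) on the most probable charge gives a state with $E=\cE(P)$ and $\max_qp_q\ge P$.

In conclusion, no choice of state removes the flavor violation of Ref.~\cite{BCJV} at finite energy, and Eq.~(\ref{optimal}) gives the energy needed to reduce it to any prescribed level. This is a statement about the Noether charge of the whole box at a sharp time, whose fluctuations come from vacuum pairs. It does not predict large wrong-flavor rates in experiments, and Majorana masses are not covered.

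We finally note the closest related work. Blasone, Jizba and Smaldone \cite{BJS} derived a flavor--energy uncertainty relation of Mandelstam--Tamm type, which bounds the energy \emph{spread} by the rate of change of the mean charge. An infinite energy variance of the flavor vacuum was found for scalars in \cite{BJMS}. Tureanu \cite{Tur} argued from Coleman's theorem that the physical vacuum cannot be flavor invariant; for the opposite view see \cite{BS}. These works do not bound the \emph{mean} energy in terms of the charge distribution, and to our knowledge Eqs.~(\ref{main}) and (\ref{optimal}) are new. Several of our tools are borrowed. The identity behind (\ref{upper}) is a lattice form of Agmon's weighted estimate \cite{Agmon}. Eq.~(\ref{step2}) is in the spirit of the approximating Hamiltonian method \cite{Bog} and of the double commutator bounds for order parameters \cite{KT}, and its proof uses the standard reduction of variances by weak measurements \cite{JS}. The variance bound in (\ref{simple}) is obtained by a discrete Cram\'er--Rao argument \cite{CR}, and is akin to number--phase uncertainty relations \cite{CN}.

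\end{document}
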